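\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\Cr}{C_r^\omega(\T,\R)}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Acceleration Strata at Every Irrational Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Avila's acceleration problem with no arithmetic condition on the frequency. Let $\alpha$ be irrational, $N\ge2$ and $\lambda>1$. For a prevalent analytic direction $W$ and every small $\varepsilon\ne0$, the potential $2\lambda\cos(2\pi Nx)+\varepsilon W(x)$ has each acceleration $1,\dots,N$ on a set of energies of positive measure. The smallness condition involves $W$ only through its norm. Earlier solutions require $\alpha$ to be Diophantine.

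The phenomenon is not perturbative. For a prevalent analytic potential, the acceleration skips no integer on an interval of positive Lyapunov exponent, and takes each of its values there on a set of positive measure. Consequently Type~I energies are typically dense in the supercritical spectrum. For arbitrary analytic potentials, the supercritical strata depend continuously in measure on the potential.
\end{abstract}
\maketitle

\section{Introduction}

Can the acceleration of a quasiperiodic operator skip a value as the energy varies? When the Lyapunov exponent is positive, one expects twice the acceleration to count the eigenvalue branches passing through a given energy. A value should then be skipped only if two branches turn around at the same energy. For Diophantine frequencies this picture can be justified by KAM or multiscale methods. For sufficiently Liouville frequencies the operator has no eigenvalues at all. We show that the picture nevertheless holds, with exponential accuracy, at the scale of each large continued fraction denominator.

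\subsection{Avila's acceleration problem}

Let $\Cr$ be the Banach space of real functions on $\T=\R/\Z$ that extend holomorphically to $|\im z|<r$ and continuously to its closure, with the supremum norm $\|\cdot\|_r$. For $v\in\Cr$ and $\alpha\notin\Q$, consider
\[
(H_xu)_j=u_{j+1}+u_{j-1}+v(x+j\alpha)u_j,\qquad j\in\Z .
\]
Its spectrum $\Sigma_v$ does not depend on $x\in\T$. Let $L_v(E;y)$ be the Lyapunov exponent at energy $E\in\R$ and phase $x+iy$, and put $L_v(E)=L_v(E;0)$. An energy $E\in\Sigma_v$ is \emph{supercritical} if $L_v(E)>0$. Avila \cite{Av} proved that the acceleration
\[
\omega_v(E)=\frac1{2\pi}\,\partial_y^+L_v(E;0)
\]
is an integer. It vanishes off the spectrum. For $k\ge1$ we call $\Sigma_v^k=\{E:\omega_v(E)=k\}$ the $k$-th stratum.

Fix $N\ge2$ and $\lambda>1$. The potential $v_0(x)=2\lambda\cos(2\pi Nx)$ has acceleration $N$ on its whole spectrum. Avila \cite{Av} asked whether a typical perturbation of $v_0$ has all the strata $1,\dots,N$ of positive measure. Li--Wang--Wang--Zhou \cite{LWWZ} put the question in the following form.

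\begin{problem}\label{prob}
Is it true for typical $W$ that $\Leb\Sigma^k_{v_0+\varepsilon W}>0$ for all $1\le k\le N$ and all sufficiently small $\varepsilon>0$?
\end{problem}

Typical means prevalent \cite{HSY}: a Borel set is \emph{prevalent} if all its translates have full measure for one compactly supported probability measure.

Liang--Wang--Xu \cite{LWX} and Li--Wang--Wang--Zhou \cite[Theorem~1.1]{LWWZ} gave a positive answer for Diophantine $\alpha$. Both start from a positive dual solution at the top of the spectrum and split the edge by first-order perturbation theory. They then exclude energies in a return-map induction or a KAM scheme. Both steps use the Diophantine condition, and the admissible range of $\varepsilon$ depends on the direction $W$. We remove both restrictions.

\begin{theorem}\label{thm:main}
Fix $\alpha\in\R\setminus\Q$, $N\ge2$, $\lambda>1$ and $r>0$. There are $\delta>0$ and a prevalent dense $G_\delta$ set $\mathcal G\subset\Cr$ such that
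\[
\Leb\Sigma^k_{v_0+\varepsilon W}>0,\qquad k=1,\dots,N,
\]
for every $W\in\mathcal G$ and every real $\varepsilon$ with $0<|\varepsilon|\,\|W\|_r<\delta$. The potentials for which these $N$ strata have positive measure form an open dense subset of the ball $\|v-v_0\|_r<\delta$.
\end{theorem}

For Diophantine $\alpha$, \cite{LWWZ} also gives the lower bound $c_k\varepsilon$ and confines the exceptional directions to finitely many hyperplanes. We do not obtain either refinement for general $\alpha$.

\subsection{Intermediate values and Type I energies}

Coexistence of strata is a property of typical analytic potentials, whether or not they are close to a cosine.

\begin{theorem}\label{thm:global}
Fix $\alpha\in\R\setminus\Q$ and $r>0$. There is a prevalent dense $G_\delta$ set $\mathcal P\subset\Cr$ with the following property. Let $v\in\mathcal P$, let $I$ be an open interval on which $L_v>0$, and let $k\ge1$. If $\omega_v(E_1)\le k\le\omega_v(E_2)$ for some $E_1,E_2\in I$, then $\Leb(\Sigma_v^k\cap I)>0$.
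\end{theorem}

A supercritical energy is of Type~I, in the sense of Ge--Jitomirskaya--You \cite{GJY1}, if its acceleration is one. The same authors proved that the supercritical spectrum of an analytic potential contains no interval, for every irrational $\alpha$ \cite[Theorem~1.1]{GJY2}. We use that theorem only in the next statement.

\begin{corollary}\label{cor:typeI}
Let $v\in\mathcal P$ and let $E$ be supercritical with $\omega_v(E)=k$. Every neighborhood of $E$ meets each of $\Sigma^1_v,\dots,\Sigma_v^k$ in a set of positive measure. In particular, Type~I energies are relatively open and dense in the supercritical spectrum.
\end{corollary}

It is conjectured in \cite{GJY1} that Type~I energies are open and dense in the spectrum for an open dense set of potentials. This is the density question left open in \cite[\S1.2]{LWWZ}. Corollary~\ref{cor:typeI} gives the supercritical part, with a residual and prevalent set in place of an open dense one.

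\subsection{Continuity of the strata}

The following statements need no genericity.

\begin{theorem}\label{thm:cont}
Let $\alpha\in\R\setminus\Q$ and $v\in\Cr$.
\begin{enumerate}
\item[(i)] $\Sigma_v$ has upper Lebesgue density at least $1/2$ at every supercritical energy.
\item[(ii)] If $L_v>0$ on a compact interval $I$, then $\Leb\{E\in I:\omega_w(E)\ne\omega_v(E)\}\to0$ as $\|w-v\|_r\to0$.
\end{enumerate}
\end{theorem}

For Diophantine frequencies, positivity of the measure of the spectrum goes back to Bourgain \cite{Bo}.

\subsection{Main ingredients}

We work directly with $H_x$, without duality or reducibility. Let $q$ be a large denominator of $\alpha$.

\subsubsection{Singular sites}
An orbit segment of length $q$ meets boundedly many short regions where the Green function fails to decay (Section~\ref{sec:sing}). We prove this by Jitomirskaya's method of Lagrange interpolation along orbits \cite{Jit,AJ}. Han--Schlag--Yang \cite{HSYang} use a bound of this kind for Diophantine $\alpha$.

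\subsubsection{Current conservation}
Section~\ref{sec:stab} shows that, outside an exponentially small set of energies, the acceleration can be read off at height $y=e^{-\kappa q}$. We first discard energies carrying a quasimode of small velocity. This is a quasimode version of the Sard estimates for eigenvalue slopes in \cite{GS,HSYang}. At the remaining energies, a complex phase shift makes each resonant region a source or a sink of current, much as for the monotonic cocycles of \cite{AK}. A bounded solution needs a source near a sink. The better $\alpha$ is approximated at scale $q$, the farther apart they must be. This replaces the Diophantine condition.

\subsubsection{Local dispersion}
Near a supercritical energy $E_*$, the operator reduces to finitely many scalar laws $E-E_*\approx c(x-\theta)^m$, and $2\omega_v(E)$ counts their real solutions (Section~\ref{sec:local}). For Diophantine $\alpha$, acceleration was related to zeros of determinants by Han--Schlag \cite{HS}, and to real zeros of local functions, through a Poisson integral, by Liang--Wang--Xu \cite{LWX}.

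\subsubsection{Transversality}
Trigonometric polynomials of degree $\eta q$, with $\eta$ small, move these laws independently (Section~\ref{sec:strata}). Hence typically no two of them turn at the same energy. Varying the potential to make eigenvalue branches nondegenerate goes back to Chan \cite{Ch}, and the semialgebraic counting to Bourgain--Goldstein \cite{BG}. A missing stratum near $v_0$ forces two independent coincidences, one at positive and one at negative energy. A typical line of potentials avoids this entirely.

\section{Preliminaries}

\subsection{Notation}
The irrational $\alpha$ is fixed. The letter $q$ denotes a sufficiently large continued fraction denominator $q_n$ of $\alpha$, and $q^+=q_{n+1}$. Thus
\begin{equation}\label{eq:cf}
\|j\alpha\|_\T\ge\frac1{2q}\quad(0<|j|<q),\qquad \|q\alpha\|_\T\le\frac1{q^+}.
\end{equation}
Let $v^{(q)}$ be the Fourier truncation of $v$ at degree $q^2$, and $H_x^{(q)}$ the corresponding operator. Then $v-v^{(q)}=O(e^{-cq^2})$ on $|\im z|\le r/2$, uniformly for bounded $\|v\|_r$. A subscript $\Lambda$ denotes the Dirichlet restriction to an interval $\Lambda\subset\Z$. Unmarked norms of sequences are $\ell^2$ norms.

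\subsection{Cocycles and Lyapunov exponents}
Let $\mathcal V_R$ be the set of one-periodic holomorphic functions on $|\im z|<r/2$ bounded by $R$. For $V\in\mathcal V_R$ put
\[
(T_xu)_j=u_{j+1}+u_{j-1}+V(x+j\alpha)u_j .
\]
Let $A_n(x)$ be the transfer matrix of $T_xu=0$ across $[0,n-1]$, and $L=L(V)$ its Lyapunov exponent. The case of interest is $V=v(\cdot+iy)-E$. Up to sign, the entries of $A_n$ are the determinants $\det T_\Lambda$ of the four intervals obtained by removing at most one site from each end of $[0,n-1]$. For $i\le j$,
\begin{equation}\label{eq:cramer}
(\operatorname{adj}T_{[a,b]})_{ij}=\pm\det T_{[a,i-1]}\det T_{[j+1,b]} .
\end{equation}
We use the following known facts.
\begin{enumerate}
\item[(F1)] $L(V)$ is continuous under locally uniform convergence \cite{BJ,JKS}.
\item[(F2)] The function $L_v(E;\cdot)$ is even and convex, with slopes in $2\pi\Z$. It is affine near every height at which the cocycle is uniformly hyperbolic. The acceleration is upper semicontinuous in $(v,E)$. One has $L_{v_0}\ge\log\lambda$, and $\omega_{v_0}=N$ on $\Sigma_{v_0}$ \cite{Av}.
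\item[(F3)] The cocycle fails to be uniformly hyperbolic if and only if $T_xu=0$ has a nonzero bounded solution for some $x\in\T$. For $V=v-E$ this happens exactly when $E\in\Sigma_v$ \cite{Jo,DFLY}.
\item[(F4)] $\|A_n(x)\|\le e^{nL+o(n)}$, uniformly in $x\in\T$ and $V\in\mathcal V_R$.
\end{enumerate}
For one $V$, (F4) is Furman's theorem \cite{Fu}. The inequality $\sup_x\|A_n(x)\|<e^{n(L+\eta)}$ is open in $V$ by (F1), and $\mathcal V_R$ is compact. Submultiplicativity then gives the uniform statement.

\subsection{Semialgebraic bounds}
We represent a phase $x$ by $(\cos2\pi x,\sin2\pi x)$. A set is \emph{tame} if it is defined by a first-order formula in a bounded number of real variables, involving $q^{O(1)}$ polynomials of degree $q^{O(1)}$. A function is tame if its graph is. By cylindrical decomposition \cite[Chapters 5 and 11]{BPR}, a tame set has $q^{O(1)}$ connected components, whatever the coefficients. Counting preimages gives
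\begin{equation}\label{eq:var}
\int|dg|\le q^{O(1)}\sup|g|
\end{equation}
for a tame function $g$ on a set of dimension at most one.

Suppose $|\Lambda|=O(q)$. The eigenvalues of $H^{(q)}_{x,\Lambda}$ are simple, so they and their real unit eigenvectors are analytic in $x$. The eigenvalue curve is tame. So are the eigenvector entries and the derivatives of fixed order, as functions on this curve: eigenvectors are given by \eqref{eq:cramer}, and derivatives by implicit differentiation. The same holds if the potential depends on boundedly many parameters through a polynomial of bounded degree.

\section{Singular sites at a denominator scale}\label{sec:sing}

All estimates in this section are uniform in $V\in\mathcal V_R$ and in the phase.

\begin{lemma}\label{lem:prod}
Let $J$ be an interval of at most $q$ integers, and let $j_0\in J$ minimize $\|x+j\alpha\|_\T$. Then
$\sum_{j\in J\setminus\{j_0\}}\log|2\sin\pi(x+j\alpha)|=o(q)$, uniformly in $x$ and $J$.
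\end{lemma}

\begin{proof}
Let $g=\log|2\sin\pi\,\cdot|$ and $g_d=\max\{g,\log d\}$, where $0<d<1$. By \eqref{eq:cf}, the $i$-th closest to $0$ of the remaining points is at distance at least $i/(4q)$, so $g\ge\log(i/q)$ there. Replacing $g$ by $g_d$ thus changes the sum by at most $\sum_{i\le dq}\log(dq/i)\le dq$. By unique ergodicity the new sum is $|J|\int g_d+o(q)$. Finally, $\int g_d\to\int g=0$ as $d\to0$.
\end{proof}

\begin{lemma}\label{lem:K}
There are an integer $K=K(R,r)$ and $\xi=\xi(q)=o(q)$ with the following property. If $1\le\ell\le q$, $d\ge\xi$ and $\|A_\ell(x_a)\|\le e^{\ell L-d}$ for $a=1,\dots,K$, then
\[
\|x_a-x_b-j\alpha\|_\T<e^{-d/(2K)}\qquad\text{for some }a\ne b,\ |j|<\ell .
\]
\end{lemma}

\begin{proof}
We have $\|A_{2\ell}\|\le(R+2)^{2\ell}$ on the strip. Hence, for some integer $K_0(R,r)$, the Fourier truncation $P$ of $A_{2\ell}$ at degree $K_0\ell$ is within $1/2$ of $A_{2\ell}$ on $\T$. As $\|A_{2\ell}\|\ge1$, their norms agree up to a factor $2$. Set $K=2K_0+1$.

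By (F4), $\|P\|\le e^{2\ell L-d+o(q)}$ at the $K\ell$ points $x_a-j\alpha$, $0\le j<\ell$. Suppose the conclusion fails. Then these points are distinct, and we can interpolate $e^{2\pi iK_0\ell x}P(x)$ at them, as a polynomial in $e^{2\pi ix}$ of degree less than $K\ell$. Apply Lemma~\ref{lem:prod} to each of the $K$ orbit segments. Each Lagrange basis polynomial has numerator at most $e^{o(q)}$ on $\T$ and denominator at least $e^{-d/2-o(q)}$. Therefore
\[
e^{2\ell L}\le\sup_\T\|A_{2\ell}\|\le e^{2\ell L-d/2+o(q)} .
\]
This is impossible for $d\ge\xi$ if $\xi=o(q)$ is chosen large enough.
\end{proof}

\begin{corollary}\label{cor:K}
Fix $\eta>0$ and let $2n+3\le q$. Suppose that $\varphi_1,\dots,\varphi_K$ are nonzero, supported in $[-n,n]$, and $\|T_{x_a}\varphi_a\|\le e^{-\eta q}\|\varphi_a\|$. Then $\|x_a-x_b-j\alpha\|_\T\le e^{-\eta q/(2K)+o(q)}$ for some $a\ne b$ and $|j|\le2n+2$.
\end{corollary}

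\begin{proof}
For $[-n,n]\subset\Lambda\subset[-n-1,n+1]$ we have $(\det T_\Lambda)\varphi_a=(\operatorname{adj}T_\Lambda)T_\Lambda\varphi_a$. By \eqref{eq:cramer} and (F4), the transfer matrix across $[-n-1,n+1]$ at phase $x_a$ has norm at most $e^{(2n+3)L-\eta q+o(q)}$. Apply Lemma~\ref{lem:K}.
\end{proof}

Now fix $\gamma>0$ and assume $L\ge\gamma$. Enlarge $\xi$ so that $\xi\ge\log q$ and $\|A_n\|\le e^{nL+\xi}$ for $n\le q$. From now on $\ell=\lceil\sqrt{q\xi}\,\rceil$, so $\xi=o(\ell)$ and $\ell=o(q)$. The \emph{block} of a site $j$ consists of the $\ell$ sites starting at $j-\lfloor\ell/2\rfloor$. Call $j$ \emph{singular} if the transfer matrix across its block has norm at most $e^{0.9\ell L}$, and \emph{regular} otherwise.

\begin{lemma}\label{lem:reg}\leavevmode
\begin{enumerate}
\item[(i)] The singular sites in an interval of length $q/2$ are covered by fewer than $K$ intervals of length $2\ell$.
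\item[(ii)] If $j$ is regular, one can remove at most one site from each end of its block to get $\Lambda_j=[a,b]$ such that, for every sequence $u$ and $i\in\Lambda_j$,
\begin{equation}\label{eq:poisson}
|u_i|\le e^{\ell L/9}\Big(e^{-L(i-a)}|u_{a-1}|+e^{-L(b-i)}|u_{b+1}|+\max_{\Lambda_j}|Tu|\Big).
\end{equation}
If all sites of $J=[j-n,j+n]$ are regular, then
\begin{equation}\label{eq:decay}
|u_j|\le e^{-\gamma(n-\ell)/3}\max_J|u|+e^{o(q)}\max_J|Tu| .
\end{equation}
\item[(iii)] Put $c_0=\gamma/(10K)$ and fix $0<\kappa\le1/2$. Every interval $J$ with at least $\kappa q$ sites contains sites $b,b+1$ such that
$|u_b|+|u_{b+1}|\le e^{-c_0\kappa q}\max_J|u|$ whenever $Tu=0$ on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise there are $K$ singular sites with mutual distances in $[\ell,q/2]$. Lemma~\ref{lem:K} with $d=\ell L/10$ then contradicts \eqref{eq:cf}.

(ii) One of the four determinants has modulus at least $\frac12e^{0.9\ell L}$. For its interval, \eqref{eq:cramer} gives $|T_{\Lambda_j}^{-1}(i,i')|\le2e^{-L|i-i'|+\ell L/10+2\xi}$, which implies \eqref{eq:poisson}. At $i=j$ the two boundary coefficients sum to at most $e^{-\gamma\ell/3}$. Iterating $\lfloor n/\ell\rfloor$ times gives \eqref{eq:decay}.

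(iii) By (i), $J$ contains $\kappa q/K-o(q)$ consecutive regular sites. Apply \eqref{eq:decay} at the two middle ones.
\end{proof}

\section{Current conservation and stability of the acceleration}\label{sec:stab}

\begin{proposition}\label{prop:stab}
Given $R,\gamma>0$, there is $\kappa_0>0$ such that for each $0<\kappa\le\kappa_0$ and all large $q$,
\[
\Leb\big\{E\in[-R,R]:\ L_v(E)\ge\gamma,\ L_v(E;\cdot)\text{ is not affine on }[0,e^{-\kappa q}]\big\}\le e^{-\kappa q/6},
\]
uniformly for $\|v\|_r\le R$.
\end{proposition}

Throughout this section $\|v\|_r\le R$. Let $\dot H_x$ be multiplication by $v'(x+j\alpha)$. We call $E\in\R$ \emph{$(q,s)$-stationary} if there are $x\in\T$ and a complex unit vector $\psi$, supported in $6q$ consecutive sites, with
\[
\|(H_x-E)\psi\|\le s,\qquad|\langle\psi,\dot H_x\psi\rangle|\le s .
\]

\begin{lemma}\label{lem:sard}
There is $C_1$ such that, for $e^{-q}\le s\le1$, the $(q,s)$-stationary energies have measure at most $q^{C_1}s^{1/5}$.
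\end{lemma}

\begin{proof}
Put $h=s^{1/5}$. Stationary energies are bounded, so we may assume $h\le q^{-2}$. Let $(\cE_j,\psi_j)$ be the eigenpairs of $B(x)=H^{(q)}_{x,[1,6q]}$. Let $X_j$ be the set of $x$ where one of the following holds:
\begin{enumerate}
\item[(a)] $|\cE_j'|\le h$;
\item[(b)] $\|\psi_j'\|\ge1/h$;
\item[(c)] $|\cE_i-\cE_j|\le2h^3$ and $|\cE_i'-\cE_j'|\ge h$ for some $i$.
\end{enumerate}
Apply \eqref{eq:var} to the entries of $\psi_j$, and to $\cE_i-\cE_j$ on the set where its modulus is at most $2h^3$. It shows that (b) and (c) hold on sets of measure at most $q^{O(1)}h$. Since $|\cE_j'|\le C$, the tame set $Y=\bigcup_j\cE_j(X_j)$ has measure at most $q^{O(1)}h$. So does its $h^3$-neighborhood.

Let $\operatorname{dist}(E,Y)>h^3$ and fix $x$. Let $\Pi$ project onto the $\psi_j(x)$ with $|\cE_j(x)-E|\le h^3$. For these indices $x\notin X_j$. The diagonal entries $\cE_j'$ of $\Pi B'\Pi$ therefore exceed $h$ in modulus and have one sign. Its other entries are $(\cE_j-\cE_i)\langle\psi_i,\psi_j'\rangle$, of modulus at most $2h^2$. Hence $|\langle\phi,B'\phi\rangle|\ge\frac h2\|\phi\|^2$ on the range of $\Pi$.

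If $\|\psi\|=1$ and $\|(B-E)\psi\|\le2s$, then $\|\psi-\Pi\psi\|\le2h^2$, so $|\langle\psi,B'\psi\rangle|\ge h/2-Ch^2>2s$. The truncation changes $H_x$ and $\dot H_x$ by less than $s$. Thus $E$ is not stationary.
\end{proof}

\begin{lemma}\label{lem:UH}
There is $c\in(0,1)$ with the following property. Let $|E|\le R$, $L_v(E)\ge\gamma$ and $e^{-cq}\le s\le1$. If $E$ is not $(q,s)$-stationary, the cocycle is uniformly hyperbolic at all heights
\[
s^{-1}\exp\big(-cq(1+sq^+)\big)\le y\le cs .
\]
\end{lemma}

\begin{proof}
Let $0<y\le cs$ and suppose $Tu=0$, where $T=H_{x+iy}-E$ and $u\ne0$ is bounded. By (F3) it suffices to show $ys<\exp(-cq(1+sq^+))$. Since $L_v(E;y)\ge\gamma$, Section~\ref{sec:sing} applies. Put $\tau=e^{-c_0q/4}$ and take $c<c_0/4$, so that $\tau=o(s)$.

\smallskip\noindent\textbf{Step 1. Cutting the solution.}
Lemma~\ref{lem:reg}(iii), with $\kappa=1/2$, gives sites $b_i,b_i+1\in[iq,(i+1)q)$ for each $i\in\Z$. Let $u^i$ be the restriction of $u$ to $(b_i,b_{i+1}]$ and $a_i=\|u^i\|$. Normalize so that $\sup a_i=1$. Then
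\begin{equation}\label{eq:cut}
|u_{b_i}|+|u_{b_i+1}|\le\tau^2\max\{a_{i-1},a_i\}.
\end{equation}
Call $i$ \emph{active} if $a_i>0$ and $a_i\ge\tau\max\{a_{i-1},a_{i+1}\}$. Starting at an inactive $i$ with $a_i>0$, move repeatedly to the larger neighbor. Each move multiplies $a_i$ by more than $1/\tau$. So the path never turns back, and it ends at the first active index $p(i)$ on one side of $i$. Hence
\begin{equation}\label{eq:inactive}
a_i\le\tau^{|i-p(i)|}a_{p(i)} .
\end{equation}
For active $i$, the vector $\phi_i=u^i/a_i$ satisfies $\|(H_x-E)\phi_i\|\le2\tau+Cy\le s/4$ if $c$ is small. Thus $|\langle\phi_i,\dot H_x\phi_i\rangle|>s$. We call the sign of $\langle\phi_i,\dot H_x\phi_i\rangle$ the sign of $i$.

\smallskip\noindent\textbf{Step 2. Opposite signs are far apart.}
Let $M=4+\lfloor c'sq^+\rfloor$, with $c'>0$ small in terms of $R,r$. We claim that active indices $i<i'\le i+M$ have the same sign.

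Translate $\phi_{i'}$ to the left by $q\max\{i'-i-4,0\}$ sites, obtaining $\tilde\phi$. By \eqref{eq:cf} this amounts to changing the phase by at most $c's$. So $\|(H_x-E)\tilde\phi\|\le s/2$, and $\langle\tilde\phi,\dot H_x\tilde\phi\rangle$ has the sign of $i'$. The vectors $\phi_i$ and $\tilde\phi$ have disjoint supports in $[iq,(i+6)q)$. If the signs differed, some unit vector $\psi=\phi_i\cos t+\tilde\phi\sin t$ would have $\langle\psi,\dot H_x\psi\rangle=0$ and $\|(H_x-E)\psi\|\le s$. This proves the claim.

\smallskip\noindent\textbf{Step 3. The current balance.}
Let $Q(j)=\im(\bar u_ju_{j+1})$. The equation $Tu=0$ gives $Q(j-1)-Q(j)=|u_j|^2\im v(x+iy+j\alpha)$. Therefore
\begin{equation}\label{eq:current}
Q(b_i)-Q(b_{i+1})=y\langle u^i,\dot H_xu^i\rangle+O(y^2a_i^2).
\end{equation}
Choose $i_0$ with $a_{i_0}\ge1/2$; it is active. Let $\mathcal C$ consist of the indices that can be reached from $i_0$ by steps of length at most $M$ through active indices. For $i\in\mathcal C$, the terms \eqref{eq:current} have one sign and modulus at least $ysa_i^2/2$. All other terms are $O(ya_i^2)$.

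Put $m=\lfloor M/2\rfloor$, and let $\mathcal J$ be the interval of indices within distance $m$ of $\mathcal C$. Take a finite interval $[i_1,i_2]\subset\mathcal J$ containing $i_0$, each end of which is either in $\mathcal C$ or an end of $\mathcal J$. If $i\in[i_1,i_2]\setminus\mathcal C$ and $a_i>0$, then either $p(i)\in\mathcal C\cap[i_1,i_2]$, or $i$ lies beyond an end of $\mathcal C$ and $|i-p(i)|>m$. Sum \eqref{eq:current} over $[i_1,i_2]$, using \eqref{eq:inactive} and $\tau=o(s)$. This gives
\[
\frac{ys}4\sum_{i\in\mathcal C\cap[i_1,i_2]}a_i^2\le C\tau^{2m}+|Q(b_{i_1})|+|Q(b_{i_2+1})| .
\]
The right side is bounded, so $\sum_{\mathcal C}a_i^2<\infty$.

If $\mathcal C$ is unbounded above, let $i_2\to\infty$ in $\mathcal C$. Then $|Q(b_{i_2+1})|\le a_{i_2}^2\to0$ by \eqref{eq:cut}. Otherwise let $i_2=\max\mathcal J$. Both $i_2$ and $i_2+1$ are then at distance at least $m$ from every active index, so $|Q(b_{i_2+1})|\le\tau^{2m}$. Treat $i_1$ in the same way. We obtain $ys\le C\tau^{2m}$. Since $2m\ge2+c'sq^+$, the lemma follows for small $c$.
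\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Let $A=5(C_1+1)$ and $\kappa_0=c/(3A+6)$. For every denominator $q_n\ge q$ put
\[
s_n=c^{-1}e^{-\kappa q}(q/q_n)^A,\qquad\text{so that }e^{-2\kappa q_n}\le s_n\le1 .
\]
By Lemma~\ref{lem:sard}, the energies that are $(q_n,s_n)$-stationary for some such $n$ have measure at most
$c^{-1/5}e^{-\kappa q/5}q^{C_1+1}\sum_nq_n^{-1}\le e^{-\kappa q/6}$. Moreover,
\[
cs_ns_{n+1}\ge cs_n^{A+2}(s_nq_{n+1})^{-A}\ge e^{-cq_n}e^{-As_nq_{n+1}}\ge\exp\big(-cq_n(1+s_nq_{n+1})\big).
\]
At every remaining energy, Lemma~\ref{lem:UH} thus gives uniform hyperbolicity for $cs_{n+1}\le y\le cs_n$. These intervals cover $(0,e^{-\kappa q}]$. Now apply (F2).
\end{proof}

\section{Local dispersion at a supercritical energy}\label{sec:local}

Fix $v\in\Cr$ and a supercritical energy $E_*$. From now on, objects are sequences indexed by an infinite set of denominators $q$. A sequence is \emph{negligible} if it is $O(e^{-\eta q})$ for some $\eta>0$, and \emph{moderate} if its norm is at most $e^{o(q)}$. We write $X\simeq Y$ if $X-Y$ is negligible. Along a subsequence, a scalar sequence is either negligible or has a moderate inverse.

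A vector $\varphi$ is \emph{localized} if $\max_{|j|\ge\eta q}|\varphi(j)|$ is negligible for every $\eta>0$. A \emph{mode} at $E_*$ is a phase $\theta\in\T$ together with a real localized vector $\varphi$, supported in $[-q,q]$, such that
\[
\varphi(0)=\|\varphi\|_\infty=1,\qquad(H_\theta-E_*)\varphi\simeq0 .
\]
Phases $\theta,\theta'$ are \emph{linked} if $\theta'+j\alpha\simeq\theta$ for some $j=o(q)$. They are \emph{separated} if
$\min_{|j|\le\eta q}\|\theta'+j\alpha-\theta\|_\T\ge e^{-o(q)}$ for some $\eta>0$. By \eqref{eq:cf}, at most one $|j|\le q/4$ makes this distance smaller than $1/(4q)$. Hence, along a subsequence, two phases are linked or separated.

A \emph{state} of $v$ consists of an interval $\Lambda\subset[-q,q]$, a phase $\theta\in\T$, and an eigenvalue $\cE$ of $H^{(q)}_{\theta,\Lambda}$ with real unit eigenvector $\psi$. Primes on $\cE$ and $\psi$ denote derivatives in the phase.

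\begin{proposition}\label{prop:local}
Every infinite set of denominators has a subsequence along which the following holds. There are finitely many pairwise separated modes $(\theta_a,\varphi_a)$ at $E_*$, at least one, with constant integers $m_a\ge1$ and signs $\sigma_a$, and a sequence $\rho\downarrow0$, such that:
\begin{enumerate}
\item[(i)] $\sum_am_a=2\omega_v(E_*)$.
\item[(ii)] For all $E\in(E_*-\rho,E_*+\rho)$ outside a set of measure $o(\rho)$,
\[
2\omega_v(E)=\sum_a\#\{t\in\R:\ \sigma_at^{m_a}=E-E_*\}.
\]
\item[(iii)] For each $a$ there is a state with phase $\theta_a$ such that $\cE\simeq E_*$, $\psi\simeq\varphi_a/\|\varphi_a\|$, and $\psi'$ is moderate. If $m_a\ge2$ then $\cE'\simeq0$. If $m_a\ge3$ then also $\cE''\simeq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Section~\ref{sec:sing} with $\gamma=L_v(E_*)/2$, and pass to subsequences finitely many times.

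\smallskip\noindent\textbf{Step 1. A maximal family of modes.}
Let $u$ be a real vector on an interval $\Lambda\ni0$, possibly infinite. Assume that $u_0=\|u\|_\infty=1$ and that $\|(H_{x,\Lambda}-E_*)u\|_\infty$ is negligible. By Lemma~\ref{lem:reg}(i), along a subsequence there are $\kappa_1>0$ and $\zeta=o(q)$ such that the range $\zeta\le|j|\le\kappa_1q$ contains no singular site and no end of $\Lambda$. By \eqref{eq:decay}, $u$ is negligible on $\eta q\le|j|\le\kappa_1q/2$ for each $\eta>0$. Thus, for every small $\eta>0$,
\begin{equation}\label{eq:extract}
\varphi=u\mathbf 1_{[-\eta q,\eta q]}\ \text{ is localized and }\ (H_{x,\Lambda}-E_*)\varphi\simeq0 .
\end{equation}

By (F3) there is a real bounded solution at energy $E_*$. After translating and taking a limit, we may assume $u_0=\|u\|_\infty=1$. So a mode exists. On the other hand, Corollary~\ref{cor:K}, applied to truncations of the vectors, excludes $K$ pairwise separated modes. Among all subsequences and all families of pairwise separated modes, choose a family $(\theta_a,\varphi_a)$ of largest cardinality. By maximality, any mode along a further subsequence has a subsequence along which it is linked to some $\theta_a$.

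\smallskip\noindent\textbf{Step 2. Scalar reduction at one mode.}
Fix $0<\kappa<1/20$ so that the $\theta_a$ are separated over the range $|j|\le10\kappa q$. We also arrange that no site with $\zeta\le|j|\le3\kappa q$ is singular at any $\theta_a$, for some $\zeta=o(q)$. Fix $a$ and put $n=\lfloor\kappa q\rfloor$. In the notation of Lemma~\ref{lem:reg}(ii) at phase $\theta_a$, let $n_+$ be the right end of $\Lambda_n$ and $-n_-$ the left end of $\Lambda_{-n}$. Put $\Lambda^a=[-n_-,n_+]$.

We claim that $H_{\theta_a}-E_*$ has moderate inverses on the two \emph{half-boxes} $[1,n_+]$ and $[-n_-,-1]$. This is a form of the eigenvalue separation argument of \cite{FSW}. If it fails for $[1,n_+]$, then along a subsequence there is an eigenvector $u$ of this half-box with eigenvalue $\simeq E_*$ and $\|u\|_\infty=|u_j|=1$. If $\zeta+\ell\le j<n$, apply \eqref{eq:poisson} in $\Lambda_j$. If $j\ge n$, apply it in $\Lambda_n$, where $u_{n_++1}=0$. Both cases give $1\le o(1)$. Hence $j=o(q)$. Green's identity for $u$ and $\varphi_a$ gives
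\[
u_1\varphi_a(0)+u_{n_+}\varphi_a(n_++1)\simeq0 ,
\]
so $u_1\simeq0$. Then $|u_j|\le C^j|u_1|$ is negligible, a contradiction. The other half-box is symmetric.

By a Neumann series there is $h_1=e^{-o(q)}$, $h_1\to0$, such that these inverses remain moderate for complex $|z-\theta_a|,|E-E_*|\le h_1$, for both $H_z$ and $H_z^{(q)}$. On this polydisc define $u^a(z,E)$ and $f_a(z,E)$ by
\[
u^a_0=1,\qquad(H^{(q)}_{z,\Lambda^a}-E)u^a=f_a\delta_0 .
\]
Thus $f_a$ is the Schur complement at the site $0$. Both functions are holomorphic and moderate. For real arguments they are real, and $\partial_Ef_a=-\|u^a\|^2\le-1$. The half-box bounds give $u^a(\theta_a,E_*)\simeq\varphi_a$, hence $f_a(\theta_a,E_*)\simeq0$.

We also need off-diagonal decay. Put $c_2=c_0\kappa/4$. If $L(V)\ge\gamma$ and $T_\Lambda^{-1}$ is moderate, then
\begin{equation}\label{eq:off}
|T_\Lambda^{-1}(i,j)|\le e^{-c_2q}\qquad(|i-j|\ge\kappa q/2).
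\end{equation}
Indeed, $g=T_\Lambda^{-1}\delta_j$ solves $Tg=0$ strictly between $i$ and $j$. Cut it there by Lemma~\ref{lem:reg}(iii), and let $\tilde g$ be the part containing $i$. Then $\|T_\Lambda\tilde g\|\le e^{-c_0\kappa q/3}\|T_\Lambda^{-1}\|$, and applying $T_\Lambda^{-1}$ proves \eqref{eq:off}. In particular, for real arguments $|u^a|\le e^{-c_2q}$ at both ends of $\Lambda^a$.

\smallskip\noindent\textbf{Step 3. The order of a mode.}
Write $f_a(z,E_*)=\sum_id_i(z-\theta_a)^i$. Suppose that $d_0,\dots,d_{2K}$ are all negligible. For small $\eta>0$ put $x_b=\theta_a+be^{-\eta q}$, $1\le b\le K$. Cauchy's estimate gives
\[
\|(H_{x_b}-E_*)u^a(x_b,E_*)\|\le e^{-(2K+1)\eta q+o(q)} .
\]
But $\|x_b-x_{b'}-j\alpha\|_\T\ge e^{-\eta q}$ for $b\ne b'$ and $|j|<q$. This contradicts Corollary~\ref{cor:K}.

So, along a subsequence, there is $m=m_a\in[1,2K]$ such that $d_0,\dots,d_{m-1}$ are negligible, $1/d_m$ is moderate, and $d_m$ has a constant sign $\sigma_a$. Put $\beta=-\partial_Ef_a(\theta_a,E_*)\ge1$. By Cauchy's estimates there are $c_3>0$ and $h=e^{-o(q)}$, $h<h_1/4$, such that for $|z-\theta_a|,|E-E_*|\le2h$,
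\begin{equation}\label{eq:normal}
f_a(z,E)=(1+o(1))\,d_m(z-\theta_a)^m-(1+o(1))\,\beta(E-E_*)+O(e^{-c_3q}).
\end{equation}
The equation $f_a(\theta_a,\cE)=0$ has a real root $\cE\simeq E_*$. It is an eigenvalue on $\Lambda^a$, with eigenvector $u^a$. Implicit differentiation now gives (iii).

\smallskip\noindent\textbf{Step 4. There are no other resonances.}
Let $D_a=[\theta_a-h,\theta_a+h]$ and $S(x)=\{j:x+j\alpha\in\bigcup_aD_a\}$. Decrease $h$, keeping $h=e^{-o(q)}$, so that the $D_a$ are disjoint and the elements of $S(x)$ are more than $10\kappa q$ apart. By minimality, the components $\Lambda$ of $\Z\setminus S(x)$ are finite. We claim that $(H_{x,\Lambda}-E_*)^{-1}$ is moderate, uniformly in $x\in\T$ and $\Lambda$.

Otherwise, along a subsequence, some component has an eigenvalue $\simeq E_*$. Translate and normalize its eigenvector so that $u_0=\|u\|_\infty=1$, and take $\varphi$ from \eqref{eq:extract} with $\eta$ small. We may assume that $\operatorname{dist}(0,S(x))/q$ converges in $[0,\infty]$.

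If the limit is positive, $(x,\varphi)$ is a mode. Along a subsequence it is linked to some $\theta_a$, so $S(x)$ contains a site $j=o(q)$. This is a contradiction. If the limit is zero, $\varphi$ is supported in a translate of a half-box whose center has phase in $D_a$. This contradicts Step~2. The claim follows. It persists for $H_{x+iy,\Lambda}-E$ when $y$ and $E-E_*$ are negligible.

\smallskip\noindent\textbf{Step 5. Counting zeros.}
Take $\eta>0$ small in terms of $\kappa_0,c_2,c_3,K$, and put
\[
\rho=e^{-\eta q},\qquad y=\rho^7/2 .
\]
Let $E$ be real, with $E=E_*$ or $\rho/q\le|E-E_*|\le\rho$. By \eqref{eq:normal} and Rouch\'e's theorem, $f_a(\cdot,E)$ has exactly $m$ zeros $z_i$ in $|z-\theta_a|\le2h$, and $z_i\simeq\theta_a$. By the maximum principle,
\[
f_a(z,E)=g(z)\prod_{i=1}^m(z-z_i),\qquad g=(1+o(1))d_m .
\]
If $E=E_*$, then $|z_i-\theta_a|\le e^{-c_3q/m+o(q)}=o(y)$; we put $n_a=m$.

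If $E\ne E_*$, the last term of \eqref{eq:normal} is absorbed by the second. The roots $t_i$ of $d_mt^m=\beta(E-E_*)$ have modulus $\rho^{1/m}e^{o(q)}$, and Rouch\'e's theorem gives $z_i=\theta_a+(1+o(1))t_i$. By real symmetry, $z_i$ is real when $t_i$ is real. The other $z_i$ form conjugate pairs with $|\im z_i|>3y$. Let $n_a$ be the number of real $t_i$.

In both cases
\begin{equation}\label{eq:lower}
|f_a(\cdot,E)|\ge y^{2K}e^{-o(q)}\quad\text{on }(D_a+iy)\cup(D_a+2iy).
\end{equation}
Recall that $\int_\R\log(|x+ib|/|x+ib'|)\,dx=\pi(|b|-|b'|)$ for real $b,b'$. Apply this to each factor $z-z_i$. A zero with imaginary part $o(y)$ contributes $\pi y+o(y)$, and a conjugate pair with $|\im z_i|>3y$ contributes zero. Restricting to $D_a$ costs $O(y(y+|\im z_i|)/h)=o(y)$. The factor $g$ is real on the real axis, so it contributes $O(y^2/h)=o(y)$. Thus
\begin{equation}\label{eq:zeros}
\int_{D_a}\log\frac{|f_a(x+2iy,E)|}{|f_a(x+iy,E)|}\,dx=\pi y\,(n_a+o(1)).
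\end{equation}

\smallskip\noindent\textbf{Step 6. The Lyapunov exponent.}
Let $j_0<\dots<j_p$ be the first nonnegative elements of $S(x)$, and let $\Lambda=(j_0,j_p)$. For $T=H_{x+iy'}-E$ with $y'\in\{y,2y\}$, eliminating the components of $\Lambda\setminus S(x)$ gives
\[
\det T_\Lambda=\det F\prod_{l=1}^p\det T_{(j_{l-1},j_l)} ,
\]
where $F$ is tridiagonal and indexed by $j_1,\dots,j_{p-1}$. By Step~4 and \eqref{eq:off}, its off-diagonal entries are $O(e^{-c_2q})$. If $x+j_l\alpha\in D_a$, its $l$-th diagonal entry is $f_a(x+j_l\alpha+iy',E)+O(e^{-c_2q})$. To see this, compare the two adjacent components with the half-boxes, using the resolvent identity and \eqref{eq:off}. By \eqref{eq:lower} and the choice of $\eta$,
\[
\log|\det F|=\sum_{l=1}^{p-1}\log|f_a(x+j_l\alpha+iy',E)|+p\,o(y),
\]
with $a=a(l)$ as above.

For a component $\Lambda'$, the function $y'\mapsto\log|\det T_{\Lambda'}|$ is even. By Step~4 its second derivative is at most $|\Lambda'|e^{o(q)}$ in modulus on $[-2y,2y]$. Its values at $y$ and $2y$ therefore differ by $|\Lambda'|\,o(y)$.

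For fixed $q$, the norm of $T_\Lambda^{-1}$ is bounded independently of $p$. So the other three entries of the transfer matrix across $\Lambda$ are $O(|\det T_\Lambda|)$. Hence $|\Lambda|^{-1}\log|\det T_\Lambda|\to L_v(E;y')$ as $p\to\infty$, for almost every $x$. The ergodic theorem and \eqref{eq:zeros} give, uniformly in $E$,
\[
L_v(E;2y)-L_v(E;y)=\pi y\Big(\sum_an_a+o(1)\Big).
\]
If $L_v(E;\cdot)$ is affine on $[0,2y]$, it follows that $2\omega_v(E)=\sum_an_a$. By (F2) this applies to $E_*$ for large $q$, proving (i). By Proposition~\ref{prop:stab} it applies to the other energies outside a set of measure $\rho^{7/6}$, proving (ii).
\end{proof}

\section{Acceleration stratification}\label{sec:strata}

\subsection{Separating modes by trigonometric polynomials}

\begin{lemma}\label{lem:peak}
Consider finitely many modes $(\theta_a,\varphi_a)$, possibly at different energies, such that each $\theta_a$ is linked to or separated from $\theta_1$. For every $\eta>0$ there is a real trigonometric polynomial $w$ of degree at most $\eta q$, with $\sup_\T|w|$ moderate, such that
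\[
\sum_jw(\theta_a+j\alpha)\varphi_a(j)^2\simeq
\begin{cases}
\varphi_a(j_a)^2&\text{if }\theta_a+j_a\alpha\simeq\theta_1,\ j_a=o(q),\\
0&\text{if $\theta_a$ is separated from $\theta_1$.}
\end{cases}
\]
Moreover $w(\theta_1)=1$, and for some $\kappa>0$ both $w$ and $w'$ vanish at $\theta_1+j\alpha$, $0<|j|\le\kappa q$.
\end{lemma}

\begin{proof}
For small $\kappa$, let $z$ run over the points $\theta_1+j\alpha$ with $0<|j|\le2\kappa q$, and over the points $\theta_a+j\alpha$ with $|j|\le\kappa q$ and $\theta_a$ separated from $\theta_1$. Put
\[
w(x)=\prod_z\frac{4\sin^2\pi(x-z)}{4\sin^2\pi(\theta_1-z)} .
\]
By Lemma~\ref{lem:prod} and separation, $w$ is moderate on $\T$. By Bernstein's inequality, so is $w'$. The terms with $|j|>\kappa q$ are therefore negligible. In the linked case, $w(\theta_a+j\alpha)\simeq w(\theta_1+(j-j_a)\alpha)$ for $|j|\le\kappa q$. The assertions follow.
\end{proof}

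We call $w$ a \emph{peak polynomial} at $\theta_1$.

\subsection{Transversality for a random potential}
Let $e_1,e_2,\dots$ be the functions $1,\cos2\pi x,\sin2\pi x,\cos4\pi x,\dots$, scaled so that $\|e_m\|_r=2^{-m}$. Let $t_m$ be independent and uniform on $[0,1]$. The law of $w_t=\sum t_me_m$ has compact support, and we use it to test prevalence. A trigonometric polynomial of degree at most $\eta q+1$, $\eta<1/3$, that is moderate on $\T$ can be written as
\begin{equation}\label{eq:coef}
w=\sum_{m\le q}b_me_m,\qquad\sum|b_m|\le e^{C_r\eta q+o(q)} .
\end{equation}

To a state we attach the functional $\mu(w)=\sum_jw(\theta+j\alpha)\psi_j^2$ and its phase derivative $\mu'(w)$. By the Hellmann--Feynman formula, these are the derivatives of $\cE$ and $\cE'$ when the potential varies in the direction $w$. We consider two degenerate configurations, each with a functional $\nu$.
\begin{itemize}
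\item A \emph{double $s$-threshold} is a pair of states with $|\cE_1'|,|\cE_2'|,|\cE_1-\cE_2|\le s$. Here $\nu=\mu_1-\mu_2$.
\item A \emph{flat $s$-threshold} is a state with $|\cE'|,|\cE''|\le s$. Here $\nu=\mu'$.
\end{itemize}

\begin{lemma}\label{lem:trans}
Fix $W_0\in\Cr$. Almost surely, $W=W_0+w_t$ has the following properties. For every rational $\kappa>0$ and all large $q$, with $s=e^{-\kappa q}$, and all $m,m'\le q$:
\begin{enumerate}
\item[(i)] Every double or flat $s$-threshold of the potential $W$ satisfies $|\nu(e_m)|<s^{1/4}$.
\item[(ii)] If $1/q\le|\varepsilon|\le q$, any two double $s$-thresholds of $v_0+\varepsilon W$ satisfy
\[
|\nu(e_m)\tilde\nu(e_{m'})-\nu(e_{m'})\tilde\nu(e_m)|<s^{1/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
There are $q^{O(1)}$ choices of $m,m'$ and of the intervals of the states. By Borel--Cantelli it suffices to bound the probability of failure for each choice by $q^{O(1)}s^{1/4}$.

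We start with (ii), where we may assume $m\ne m'$. Freeze all coordinates except $t_m,t_{m'}$. Consider the tuples formed by $(t_m,t_{m'})$, $\varepsilon$, and the four phases and eigenvalues, for which the inequality fails. They form a compact tame set. Let $B\subset[0,1]^2$ be its projection, and choose the lexicographically least tuple over each point of $B$. This choice is tame, and is differentiable at almost every point of $B$.

Apply \eqref{eq:var}, on lines parallel to the axes, to the chosen values of
\[
\varepsilon,\quad\cos2\pi\theta_i,\quad\sin2\pi\theta_i,\quad(\cE_1-\cE_2)/s,\quad(\cE_3-\cE_4)/s .
\]
All are bounded by $q$. So, outside a subset of $B$ of measure $q^{O(1)}s^{1/4}$, their gradients exist and are at most $s^{-1/4}$. At a remaining point the chain rule gives, for $l\in\{m,m'\}$,
\[
\partial_{t_l}(\cE_1-\cE_2)=\varepsilon\nu(e_l)+\nu(W^{(q)})\,\partial_{t_l}\varepsilon+\cE_1'\,\partial_{t_l}\theta_1-\cE_2'\,\partial_{t_l}\theta_2 .
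\]
Hence $\varepsilon\nu(e_l)=-\nu(W^{(q)})\,\partial_{t_l}\varepsilon+O(s^{3/4})$, and likewise for $\tilde\nu$. The main terms are $O(s^{-1/4})$ and form a matrix of rank at most one. So the determinant in (ii) is $O(q^2s^{1/2})<s^{1/4}$, contrary to the choice of the tuple. No point remains, and $\Leb B\le q^{O(1)}s^{1/4}$.

For (i), vary only $t_m$ and make the same selection, without $\varepsilon$. For a double threshold the chain rule gives $\nu(e_m)=O(s^{3/4})$. For a flat threshold, apply \eqref{eq:var} to $\cE'/s$ and to the phase, and use $\partial_{t_m}\cE'=\mu'(e_m)+\cE''\partial_{t_m}\theta$. Again $\nu(e_m)=O(s^{3/4})$, and we conclude as before.
\end{proof}

We shall locate jumps of the acceleration with a standard lemma.

\begin{lemma}\label{lem:density}
Suppose that a set $A$ and its complement both have positive measure in an interval $I$. Then there is $E_*\in I$ such that each of them has measure at least $\rho/4$ in $(E_*-\rho,E_*+\rho)\cap I$, for all small $\rho$.
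\end{lemma}

\begin{proof}
Slide a short interval from a density point of $A$ to one of its complement. This gives a compact $I_0\subset I$ in which $A$ has density $1/2$. Sliding an interval of half the length across $I_n$ gives $I_{n+1}\subset I_n$ with the same property. Take $E_*\in\bigcap I_n$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
(i) The sum in Proposition~\ref{prop:local}(ii) is positive when $\sigma_1(E-E_*)>0$, and energies of positive acceleration lie in $\Sigma_v$.

(ii) By (F1), Proposition~\ref{prop:stab} applies on $I$ with the same constants to all $w$ near $v$. Put $y=e^{-\kappa_0q}$. The quotient $(L_w(E;y)-L_w(E;0))/(2\pi y)$ equals the integer $\omega_w(E)$ outside a set of measure $y^{1/6}$. By (F1) it converges uniformly on $I$ as $w\to v$. Hence the upper limit of the measure in (ii) is at most $2y^{1/6}$. Let $q\to\infty$.
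\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $v=W$ satisfy Lemma~\ref{lem:trans}(i), and apply Proposition~\ref{prop:local} at any supercritical $E_*$. Put $p_a=\|\varphi_a\|^{-2}\ge1/(3q)$.

Suppose $m_1,m_2\ge2$. The corresponding states form a double $e^{-\kappa q}$-threshold for some rational $\kappa>0$. Let $w$ be a peak polynomial at $\theta_1$, with $\eta$ small in terms of $\kappa$. Lemma~\ref{lem:trans}(i) and \eqref{eq:coef} give $\nu(w)\simeq0$, whereas Lemma~\ref{lem:peak} gives $\nu(w)\simeq p_1$. This is a contradiction.

Suppose $m_1\ge3$. The state is then a flat threshold, so in the same way $\mu'(\tilde w)\simeq0$ for $\tilde w(x)=w(x)\sin2\pi(x-\theta_1)$. But
\[
\mu'(\tilde w)=\sum_j\tilde w'(\theta_1+j\alpha)\psi_j^2+2\sum_j\tilde w(\theta_1+j\alpha)\psi_j\psi_j'\simeq2\pi p_1 ,
\]
by the zeros of $w$ and the localization of $\psi$. This is again a contradiction.

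Thus all $m_a$ equal $1$, except for at most one that equals $2$. Proposition~\ref{prop:local}(i),(ii) now give the following, along a sequence $\rho\to0$ and outside sets of measure $o(\rho)$:
\begin{equation}\label{eq:fold}
\begin{gathered}
\omega_v=\omega_v(E_*)\ \text{ on one half of }(E_*-\rho,E_*+\rho),\\
\omega_v\ge\omega_v(E_*)-1\ \text{ on the other half}.
\end{gathered}
\end{equation}
Let $I$ and $k$ be as in the theorem, and suppose $\Sigma_v^k\cap I$ is null. By \eqref{eq:fold} at $E_2$, the closed set $A=\{\omega_v>k\}$ has positive measure in $I$. Its complement is open and contains $E_1$. The point $E_*$ of Lemma~\ref{lem:density} lies in $A$. By \eqref{eq:fold}, $\{\omega_v<k\}$ has measure $o(\rho)$ in $(E_*-\rho,E_*+\rho)$. This contradicts Lemma~\ref{lem:density}.

So the set $\mathcal P$ of potentials satisfying the conclusion contains $W_0+w_t$ almost surely, for every $W_0$. Its complement is the union, over $k$ and compact intervals $I'\subset\operatorname{int}I''$ with rational ends, of the sets
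\[
\Big\{v:\ \min_{I''}L_v>0,\ \ \min_{I'}\omega_v\le k\le\max_{I'}\omega_v,\ \ \Leb(\Sigma_v^k\cap I'')=0\Big\}.
\]
These are locally closed by (F1), (F2) and Theorem~\ref{thm:cont}(ii). Hence $\mathcal P$ is a prevalent $G_\delta$ set. Prevalent sets are dense \cite{HSY}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typeI}]
By (F1), $L_v>0$ on small intervals about $E$. By \cite[Theorem~1.1]{GJY2}, each of them contains an energy outside the spectrum, where $\omega_v=0$. Apply Theorem~\ref{thm:global}. On the supercritical spectrum $\omega_v\ge1$, by Proposition~\ref{prop:local}(i). Upper semicontinuity then shows that $\{\omega_v=1\}$ is relatively open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I_+=[\lambda+1,2\lambda+4]$ and $I_-=-I_+$. Testing with $\delta_0$ at a maximum of $v_0$ shows that $\max\Sigma_{v_0}\in[2\lambda,2\lambda+2]$. Similarly $\min\Sigma_{v_0}$ is interior to $I_-$. By (F2) and Theorem~\ref{thm:cont}(i), $\Sigma^N_{v_0}$ has positive measure in both intervals. By (F1) and Theorem~\ref{thm:cont}(ii), there is $\delta\in(0,1)$ such that $\|v-v_0\|_r<\delta$ implies
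\[
L_v>0\ \text{ on }[-2\lambda-4,2\lambda+4],\qquad\Leb(\Sigma_v^N\cap I_\pm)>0 .
\]
For such $v$ we also have $\omega_v(E)=0$ when $|E|>2\lambda+3$.

Let $W$ satisfy Lemma~\ref{lem:trans}(ii), and let $v=v_0+\varepsilon W$ with $0<|\varepsilon|\,\|W\|_r<\delta$. Suppose that $\Sigma_v^k$ is null for some $1\le k<N$. Apply Lemma~\ref{lem:density} to the closed set $A=\{\omega_v>k\}$. It gives supercritical energies $E_\pm\in I_\pm$. Apply Proposition~\ref{prop:local} at $E_+$, and then at $E_-$ along a further subsequence.

The sum in Proposition~\ref{prop:local}(ii) is constant on each side of $E_\pm$. By Lemma~\ref{lem:density}, it is at least $2k+2$ on one side and at most $2k-2$ on the other. A mode of odd order contributes equally to both sides, and a mode of even order changes the sum by $2$. So there are two modes of even order at $E_+$, labelled $1,2$, and two at $E_-$, labelled $3,4$. Their states form two double $e^{-\kappa q}$-thresholds for some rational $\kappa>0$, with functionals
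\[
\nu=\mu_1-\mu_2,\qquad\tilde\nu=\mu_3-\mu_4 .
\]
Put $p_a=\|\varphi_a\|^{-2}\ge1/(3q)$. Passing to a subsequence and relabelling, we may assume that $p_1\ge p_2$, that $p_3\ge p_4$, and that any two of the four phases are linked or separated.

Let $w$ and $\tilde w$ be peak polynomials at $\theta_1$ and $\theta_3$, with $\eta$ small in terms of $\kappa$. By Lemma~\ref{lem:trans}(ii), \eqref{eq:coef} and bilinearity,
\begin{equation}\label{eq:det}
\nu(w)\tilde\nu(\tilde w)-\nu(\tilde w)\tilde\nu(w)\simeq0 .
\end{equation}
On the other hand, Lemma~\ref{lem:peak} gives
\[
\nu(w)\simeq p_1,\qquad\tilde\nu(\tilde w)\simeq p_3,\qquad|\nu(\tilde w)|\le(1+o(1))p_1 .
\]
The last bound holds because $\mu_1(\tilde w)$ and $\mu_2(\tilde w)$ lie in $[0,p_1]$, up to negligible errors.

It remains to bound $\tilde\nu(w)$. The equation for $\varphi_1$ at the site $0$ gives $|E_+-v(\theta_1)|\le2+o(1)$. Since $E_+-E_-\ge2\lambda+2$, we get $|E_--v(\theta_1)|\ge2\lambda-o(1)$. If $a\in\{3,4\}$ and $\theta_a+j_a\alpha\simeq\theta_1$, the equation for $\varphi_a$ at the site $j_a$ therefore gives $|\varphi_a(j_a)|\le\lambda^{-1}+o(1)$. By Lemma~\ref{lem:peak}, $|\tilde\nu(w)|\le(\lambda^{-2}+o(1))p_3$. The left side of \eqref{eq:det} is thus at least
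\[
\big(1-\lambda^{-2}-o(1)\big)p_1p_3\ge\frac{1-\lambda^{-2}}{10q^2},
\]
a contradiction. Hence all $N$ strata have positive measure.

By Theorem~\ref{thm:cont}(ii), the potentials in the ball for which one of these strata is null form a relatively closed set $X$. The set of pairs $(\varepsilon,W)$ with $\varepsilon W\ne0$ and $v_0+\varepsilon W\in X$ is $F_\sigma$. So is its projection to $W$, because $\R$ is $\sigma$-compact. Let $\mathcal G$ be the complement of this projection. We have shown that $\mathcal G$ contains $W_0+w_t$ almost surely for every $W_0$. It is therefore a prevalent, hence dense, $G_\delta$ set. Density of $\mathcal G$ also shows that $X$ has empty interior.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Av} A. Avila, \emph{Global theory of one-frequency Schr\"odinger operators}, Acta Math. 215 (2015).
\bibitem{AJ} A. Avila and S. Jitomirskaya, \emph{The Ten Martini Problem}, Ann. of Math. 170 (2009).
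\bibitem{AK} A. Avila and R. Krikorian, \emph{Monotonic cocycles}, Invent. Math. 202 (2015).
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{Bo} J. Bourgain, \emph{On the spectrum of lattice Schr\"odinger operators with deterministic potential}, J. Anal. Math. 87 (2002).
\bibitem{BG} J. Bourgain and M. Goldstein, \emph{On nonperturbative localization with quasi-periodic potential}, Ann. of Math. 152 (2000).
\bibitem{BJ} J. Bourgain and S. Jitomirskaya, \emph{Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential}, J. Stat. Phys. 108 (2002).
\bibitem{Ch} J. Chan, \emph{Method of variations of potential of quasi-periodic Schr\"odinger equation}, arXiv:math-ph/0510057.
\bibitem{DFLY} D. Damanik, J. Fillman, M. Lukic and W. Yessen, \emph{Characterizations of uniform hyperbolicity and spectra of CMV matrices}, Discrete Contin. Dyn. Syst. Ser. S 9 (2016).
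\bibitem{FSW} J. Fr\"ohlich, T. Spencer and P. Wittwer, \emph{Localization for a class of one dimensional quasi-periodic Schr\"odinger operators}, Comm. Math. Phys. 132 (1990).
\bibitem{Fu} A. Furman, \emph{On the multiplicative ergodic theorem for uniquely ergodic systems}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997).
\bibitem{GJY1} L. Ge, S. Jitomirskaya and J. You, \emph{The Robust Ten Martini Problem}, arXiv:2609.15812.
\bibitem{GJY2} L. Ge, S. Jitomirskaya and J. You, \emph{The Supercritical Ten Martini Problem}, arXiv:2611.13068.
\bibitem{GS} M. Goldstein and W. Schlag, \emph{On resonances and the formation of gaps in the spectrum of quasi-periodic Schr\"odinger equations}, Ann. of Math. 173 (2011).
\bibitem{HS} R. Han and W. Schlag, \emph{Avila's acceleration via zeros of determinants, and applications to Schr\"odinger cocycles}, arXiv:2212.05988.
\bibitem{HSYang} R. Han, W. Schlag and F. Yang, \emph{Cantor spectrum at a fixed Diophantine frequency}, arXiv:2611.31904.
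\bibitem{HSY} B. Hunt, T. Sauer and J. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{Jit} S. Jitomirskaya, \emph{Metal-insulator transition for the almost Mathieu operator}, Ann. of Math. 150 (1999).
\bibitem{JKS} S. Jitomirskaya, D. Koslover and M. Schulteis, \emph{Continuity of the Lyapunov exponent for analytic quasiperiodic cocycles}, Ergodic Theory Dynam. Systems 29 (2009).
\bibitem{Jo} R. Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations 61 (1986).
\bibitem{LWWZ} X. Li, D. Wang, Z. Wang and Q. Zhou, \emph{Acceleration and gap collapse: effective dispersion in quasiperiodic Schr\"odinger operators}, arXiv:2611.35528.
\bibitem{LWX} J. Liang, Y. Wang and J. Xu, \emph{Positive-measure acceleration strata for prevalent perturbations of $N$-fold pullbacks of supercritical almost Mathieu potentials}, arXiv:2610.05243.
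\end{thebibliography}
\end{document}
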